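\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Bx}{{\bf x}}
\newcommand{\By}{{\bf y}}
\newcommand{\Bk}{{\bf k}}
\newcommand{\Bd}{{\bf d}}
\newcommand{\Bu}{{\bf u}}
\newcommand{\BS}{{\bf S}}
\newcommand{\BA}{{\bf A}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CK}{{\cal K}}

\begin{document}
\title{Nearly spherical inclusions with a uniform strain are ellipsoids: a local form of the strong Eshelby conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong Eshelby conjecture asserts that an inclusion in an isotropic elastic solid which responds to a single uniform eigenstrain with a uniform strain must be an ellipsoid. In three dimensions it is open when the eigenstrain has exactly two distinct eigenvalues. We prove it for every inclusion whose boundary lies in a thin spherical shell. The thickness of the shell is independent of the material and of the eigenstrain, the boundary may be arbitrarily rough, and the inclusion is free to rotate. The same holds near any spheroid, for eigenstrains which share its axis of symmetry. Linearization cannot give these results: for certain eigenstrains there are non-ellipsoidal perturbations which keep the strain uniform to first order. We show that they are obstructed at second order. Near an arbitrary ellipsoid we prove the conjecture for all but finitely many values of the one parameter that enters the problem. The conjecture for inclusions far from an ellipsoid is not settled here.
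\end{abstract}
\vskip2mm

\noindent Keywords: Eshelby conjecture, Ellipsoids, Newtonian and biharmonic potentials

\section{Introduction}

A theorem of Eshelby \cite{E57}, on which much of micromechanics rests, says that a uniform eigenstrain in an ellipsoid produces a uniform strain there. To be specific, let $\chi$ be the characteristic function of an inclusion $\Omega\subset\mathbb R^3$, by which we mean any bounded connected open set. Let the Lam\'e moduli satisfy $\mu>0$ and $3\lambda+2\mu>0$. An eigenstrain $\boldsymbol\beta$, which is a non-zero constant symmetric matrix, produces the displacement $\Bu$ that vanishes at infinity and solves
\begin{equation}\label{1.1}
\mu\Delta\Bu+(\lambda+\mu)\nabla\nabla\cdot\Bu=\BS\nabla\chi,\qquad
\BS=\lambda({\rm Tr}\,\boldsymbol\beta){\bf I}+2\mu\boldsymbol\beta .
\end{equation}
The strain is uniform in $\Omega$ precisely when $\Bu$ is affine in $\Omega$.

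Which other inclusions behave in this way? Eshelby \cite{E61} conjectured that there are none. Following Kang and Milton \cite{KM}, one speaks of the weak conjecture if uniformity is assumed for all eigenstrains, and of the strong conjecture if it is assumed for just one. The two-dimensional problems were solved by Sendeckyj \cite{Sen} and by Ru and Schiavone \cite{RS}. In three dimensions, perturbations of ellipsoids were studied by Markenscoff \cite{Mar}, and the weak conjecture was proved by Kang and Milton \cite{KM} and by Liu \cite{Liu}. The underlying fact is the theorem of Dive and Nikliborc that only ellipsoids have a quadratic interior Newtonian potential. The same fact yields the strong conjecture when the eigenvalues of $\boldsymbol\beta$ are all equal or all distinct: see Ammari, Capdeboscq, Kang, Lee, Milton and Zribi \cite{A}. The strong conjecture is false for three-dimensional conductivity \cite{Liu} and in some anisotropic elastic media \cite{YHW1}.

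This leaves eigenstrains with eigenvalues $\beta_1=\beta_2\ne\beta_3$. Take the $x_3$-axis along the eigenvector belonging to $\beta_3$, and introduce the potentials
\begin{equation}\label{1.2}
N(\Bx)=-\frac1{4\pi}\int_\Omega\frac{d\By}{|\Bx-\By|},\qquad
W(\Bx)=-\frac1{8\pi}\int_\Omega|\Bx-\By|\,d\By,
\end{equation}
so that $\Delta N=\chi$ and $\Delta W=N$. As we recall in section 3, the strain is uniform if and only if, in $\Omega$,
\begin{equation}\label{1.3}
\partial_3N\ \text{is affine},\qquad \partial_3^2W-\alpha N\ \text{is quadratic},\qquad
\alpha=\frac{\beta_1+\nu\beta_3}{\beta_3-\beta_1}.
\end{equation}
(Here $\nu$ is Poisson's ratio, and quadratic means polynomial of degree at most two.) Yuan, Huang and Wang \cite{YHW2} prove the strong conjecture under additional constraints. A recent preprint \cite{Eq}, which also reduces the problem to two scalar equations, addresses inclusions that do not rotate. We know of no earlier result which, without side conditions, covers even the inclusions close to a ball.

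Let $E$ be an ellipsoid centered at the origin. We say that $\Omega$ is $\rho$-close to $E$ if
\begin{equation}\label{1.4}
(1-\rho)E\subset\Omega\subset(1+\rho)E.
\end{equation}
Nothing else is assumed about $\partial\Omega$, and accordingly we do not distinguish between sets that differ by a set of zero volume. We obtain two results.

\medskip
\noindent(A) {\em There is an absolute constant $\rho>0$ with the following property. If an inclusion is $\rho$-close to a ball, and its strain is uniform for one non-zero eigenstrain in one isotropic medium, then it is an ellipsoid. The same is true with the ball replaced by any spheroid, for eigenstrains invariant under rotations about its axis, with $\rho$ depending only on the aspect ratio.}

\medskip
\noindent(B) {\em Let $E$ be any ellipsoid, in any orientation relative to the $x_3$-axis. For every $\alpha$ outside a finite subset of $(0,1)$, depending on $E$, there is a $\rho>0$ such that each inclusion which is $\rho$-close to $E$ and satisfies \eqref{1.3} is an ellipsoid.}
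\medskip

These statements are local, and so fall short of the full conjecture. However (A) deals with a situation in which the infinitesimal version of the conjecture is false. For every $\alpha\in(0,1/2)$ there are spheroids that can be deformed, in a non-ellipsoidal way, so that \eqref{1.3} is preserved to first order. These are the natural places from which a branch of counterexamples might bifurcate, and (A) shows that none does.

The argument runs as follows. After an affine change of variables, the ellipsoid that best fits $\Omega$ is the unit ball $B$. The function $(\chi-\chi_B)(|\Bx|-1)$ is then non-negative and of second order in the distance between the two sets. We test the conditions \eqref{1.3} against polynomials, once deep inside the inclusion and once over the whole of it. This gives two exact integral identities, in which $\chi$ is never differentiated. Along a sequence of counterexamples shrinking to $E$, the second identity forces the non-negative function, suitably normalized, to converge to half the square of a non-zero solution of the linearized problem. The first identity imposes linear constraints on this square, which for a spheroid it cannot satisfy.

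\section{An example}

The phenomenon is most easily seen for the unit ball. This section is only an illustration, and the later proofs do not depend on it. Write $r=|\Bx|$, let $Y={\rm Re}\,(x_1+ix_2)^l$ with $l\geq3$, and displace the unit sphere radially by $\epsilon Y$. To first order the potentials inside change by $\epsilon N'$ and $\epsilon W'$, where
\begin{equation}\label{2.1}
N'=-\frac{Y}{2l+1},\qquad W'=\frac{r^2N'}{4l+6}+{\rm const}\cdot Y.
\end{equation}
Since $Y$ does not involve $x_3$, we have $\partial_3N'=0$ and $\partial_3^2W'=N'/(2l+3)$. Thus when $\alpha=1/(2l+3)$ the strain remains uniform to first order, although the perturbed sphere has $l$ bulges around its equator.

Now suppose that $\Omega$ contains the origin and satisfies \eqref{1.3} exactly. Then $\partial_3^4N$, $\partial_3^6N$ and $\partial_3^6W$ vanish at the origin, as they do for the ball. With $P_n=P_n(x_3/r)$ denoting the Legendre polynomials, one has
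\begin{equation}\label{2.2}
\partial_3^4\frac1r=\frac{4!\,P_4}{r^5},\qquad
\partial_3^6\frac1r=\frac{6!\,P_6}{r^7},\qquad
\partial_3^6r=\frac{6!\,(P_4-P_6)}{11\,r^5}.
\end{equation}
So $\chi-\chi_B$ is orthogonal to each of these functions, and hence
\begin{equation}\label{2.3}
\int(\chi-\chi_B)(r^2-1)\,\frac{P_6}{r^7}\,d\Bx=0.
\end{equation}
If the boundary is $r=1+\epsilon Y+O(\epsilon^2)$, the left side is $\epsilon^2\oint Y^2P_6+O(\epsilon^3)$. (Throughout, $\oint$ denotes the integral over the unit sphere.) For $l=3$ the average of $Y^2$ about the axis is $(1-x_3^2)^3/2$, which is not orthogonal to $P_6$. So this deformation cannot be continued to second order.

Two difficulties stand between this calculation and (A). A counterexample need not have a smooth boundary, or an expansion in $\epsilon$. Also, it could be far closer to some tilted triaxial ellipsoid than to any ball, in which case the error term would swamp the term we have found. For these reasons we work with a general ellipsoid, and with weak limits.

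\section{Conditions for a uniform strain}

Put $c=(\lambda+\mu)/(\lambda+2\mu)$, which lies in $(0,1)$. Substitution shows that the solution of \eqref{1.1} is given by
\begin{equation}\label{3.1}
\mu\Bu=\BS\nabla N-c\,\nabla(\BS:\nabla\nabla W).
\end{equation}
Choose axes in which $\BS$ is diagonal, with entries $s_1,s_2,s_3$, and suppose that $\Bu$ is affine in $\Omega$. Taking the curl, we see that each $(s_i-s_k)\partial_i\partial_kN$ is constant in $\Omega$.

If the $s_i$ are distinct, this and $\Delta N=1$ imply that all third derivatives of $N$ vanish in $\Omega$, so $N$ is quadratic there. If they are all equal, then $\mu\Bu=(1-c)s_1\nabla N$, and again $N$ is quadratic. If $s_1=s_2\ne s_3$, then $\partial_1\partial_3N$ and $\partial_2\partial_3N$ are constant, so the harmonic function $\partial_3N$ is affine. In this case \eqref{3.1} reads
\begin{equation}\label{3.2}
\mu\Bu=(s_3-s_1)\,\partial_3N\,{\bf e}_3+\nabla\big[(1-c)s_1N-c(s_3-s_1)\partial_3^2W\big],
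\end{equation}
which gives \eqref{1.3} with $\alpha=(1-c)s_1/[c(s_3-s_1)]$. Thus in every case there is an angle $\phi$, defined modulo $\pi$, such that in $\Omega$
\begin{equation}\label{3.3}
\partial_3N\quad\text{and}\quad\nabla(\cos\phi\;\partial_3^2W-\sin\phi\;N)\quad\text{are affine}.
\end{equation}
Here $\tan\phi=\alpha$, and $\phi=\pi/2$ covers the cases in which $N$ is quadratic.

We need these conditions in a form that survives affine changes of variable. Let $v(\Bk)$ be a rational function, odd and homogeneous of degree $-1$, whose denominator is a power of a positive definite quadratic form. Let $V=v(\nabla)$ be the operator which multiplies Fourier transforms by $-iv(\Bk)$. It is convolution with a kernel $\Gamma$ that is odd, homogeneous of degree $-2$, and real analytic away from the origin. For bounded functions $f,h$ of compact support, $Vf$ is continuous and
\begin{equation}\label{3.4}
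\int h\,Vf\,d\Bx=-\int f\,Vh\,d\Bx .
\end{equation}

Suppose that $\Omega$ is the image of a set $D$ under an affine map with linear part $\BA$. Define a quadratic form $q$ and a vector $\Bd$ by $q(\Bk)=|\BA^{-T}\Bk|^2$ and $\Bd\cdot\Bk=(\BA^{-T}\Bk)_3$, so that $(\Bd\cdot\Bk)^2\leq q(\Bk)$. Set
\begin{equation}\label{3.5}
b=\frac{\cos\phi\,(\Bd\cdot\Bk)^2-\sin\phi\;q}{q^2},\qquad
v^0=\frac{\Bd\cdot\Bk}{q},\qquad v^i=k_i\,b\quad(i=1,2,3).
\end{equation}
Then \eqref{3.3} says that the four functions $V^i\chi_D$ are affine in $D$.

\section{Fields of polynomial densities and the resonant degrees}

We first compute the field of a polynomial density on the unit ball. We use the decomposition into plane waves, a standard tool for ellipsoidal inclusions (see Willis \cite{Wil}). Let $Rf(\omega,p)$ be the integral of $f$ over the plane $\omega\cdot\Bx=p$, where $|\omega|=1$. Fourier inversion in polar coordinates gives
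\begin{equation}\label{4.1}
Vf(\Bx)=-\frac1{8\pi^2}\oint v(\omega)\,(\partial_pRf)(\omega,\omega\cdot\Bx)\,d\omega .
\end{equation}
Take $f=a\chi_B$ with $a$ a polynomial; \eqref{4.1} extends to such $f$ by mollification. Then $Rf$ vanishes for $|p|\geq1$. For $|p|\leq1$ it equals $(1-p^2)c_a(\omega,p)$, where $c_a$ is a polynomial, of degree in $p$ at most the degree of $a$, with $c_a(\omega,1)=\pi a(\omega)$. Let $w=\partial_p[(1-p^2)c_a]$. Since $vw$ is unchanged when $\omega$ and $p$ both change sign,
\begin{equation}\label{4.2}
V(a\chi_B)=U_a\ \ \text{for }r\leq1,\qquad V(a\chi_B)=U_a+J_a\ \ \text{for }r\geq1,
\end{equation}
where
\begin{equation}\label{4.3}
U_a=-\frac1{8\pi^2}\oint v(\omega)w(\omega,\omega\cdot\Bx)\,d\omega,\qquad
J_a=\frac1{4\pi^2}\int_{\omega\cdot\Bx>1}v(\omega)w(\omega,\omega\cdot\Bx)\,d\omega .
\end{equation}
The function $U_a$ is a polynomial, and $U_1$ is linear.

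To examine $J_a$, put $\Bx=r\theta$ and write $\omega=u\theta+\sqrt{1-u^2}\,\xi$, with $\xi$ on the unit circle perpendicular to $\theta$. Then
\begin{equation}\label{4.4}
J_a=\frac1{4\pi^2}\int_{1/r}^1\Big[\int v(\omega)\,w(\omega,ru)\,d\xi\Big]du .
\end{equation}
Odd powers of $\sqrt{1-u^2}$ disappear on integrating over $\xi$, so the bracket is real analytic across $u=1$. Hence $J_a$ and
\begin{equation}\label{4.5}
\Xi_a=U_a+J_a
\end{equation}
extend to real analytic functions on $r>1-2\rho_0$, for some $\rho_0>0$. Thus $\Xi_a$ is the exterior field continued a short way into the ball. If the coefficients of $v$ converge, with $q$ remaining positive definite in the limit, then \eqref{4.3} and \eqref{4.4} show that $\rho_0$ can be kept fixed, and that $U_a$ and $J_a$ converge with all their derivatives on $|r-1|\leq\rho_0$. As $w(\omega,1)=-2\pi a(\omega)$, we also read off from \eqref{4.4} that
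\begin{equation}\label{4.6}
J_a=0,\qquad \partial_rJ_a=-av\qquad\text{on }r=1 .
\end{equation}

One consequence is the jump relation for a polynomial surface density $a\,dS$ on the unit sphere. We have $a\,dS=\chi_B\nabla\cdot(a\Bx)-\nabla\cdot(a\Bx\chi_B)$. So by \eqref{4.2} and \eqref{4.6}, the field $V(a\,dS)$ is smooth up to the sphere from either side, and
\begin{equation}\label{4.7}
V(a\,dS)\big|_{\rm outside}-V(a\,dS)\big|_{\rm inside}=av .
\end{equation}

Next we choose $a$ so as to isolate a single degree. Let $\CH_n$ be the space of spherical harmonics of degree $n$. For a function or measure $g$ on the sphere, write $g_{[n]}$ for its component in $\CH_n$, so that
\begin{equation}\label{4.8}
g_{[n]}(\theta)=\frac{2n+1}{4\pi}\oint P_n(\omega\cdot\theta)\,g(\omega)\,d\omega .
\end{equation}
We write $g_{[>n]}$ for $g$ minus its components of degree at most $n$.

Let $n\geq3$, and let $a$ be a polynomial of degree $n-1$ which is orthogonal in $L^2(B)$ to all polynomials of lower degree. Then $c_a(\omega,\cdot)$ is orthogonal, with the weight $1-p^2$, to all polynomials of degree less than $n-1$. It is therefore a multiple of $P_n'$, a fact familiar in tomography \cite{Lou}. Using $c_a(\omega,1)=\pi a(\omega)$ and Legendre's equation we get
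\begin{equation}\label{4.9}
w(\omega,p)=-2\pi a(\omega)P_n(p).
\end{equation}
In particular $a$ is determined by its values on the sphere. It has the parity of $n-1$, so these values are those of a homogeneous polynomial of degree $n-1$. By counting dimensions, every such homogeneous polynomial arises.

Let $g=va$ on the sphere; this function has the parity of $n$. Substitute \eqref{4.9} in \eqref{4.3}, and use \eqref{4.6}, \eqref{4.8} and the identity
\[
pP_n'=nP_n+(2n-3)P_{n-2}+(2n-7)P_{n-4}+\cdots .
\]
The result is that on $r=1$
\begin{equation}\label{4.10}
\Xi_a=\frac{g_{[n]}}{2n+1},\qquad
\partial_r\Xi_a=-\frac{n+1}{2n+1}\,g_{[n]}-g_{[>n]} .
\end{equation}

With the $v^i$ given by \eqref{3.5}, we are led to define, for $n\geq3$,
\begin{equation}\label{4.11}
\begin{split}
\CG_n&=\Big\{\sum_{i=0}^3v^ia_i:\ a_i\ \text{homogeneous polynomials of degree }n-1\Big\},\\
\CK_n&=\Big\{Y\in\CH_n:\ \oint Yg=0\ \text{for all }g\in\CG_n\Big\},
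\end{split}
\end{equation}
as spaces of functions on the sphere. Note that $\CG_n$ contains $b$ times any homogeneous polynomial of degree $n$. We call the degree $n$ resonant if $\CK_n\ne\{0\}$. The reason is that for $Y\in\CH_n$ one has $R(Y\,dS)=2\pi Y(\omega)P_n(p)$ when $|p|<1$. So by \eqref{4.1}, if $Y\in\CK_n$ all four fields $V^i(Y\,dS)$ vanish in $B$, and $Y$ is an infinitesimal deformation that preserves the uniformity of the strain.

Fix $q$ and $\Bd$, and suppose that $Y\in\CK_n$ is non-zero. Taking $g=bY$ shows that $\cos\phi\ne0$ and
\begin{equation}\label{4.12}
\alpha=\tan\phi=\oint\frac{(\Bd\cdot\omega)^2Y^2}{q^2}\bigg/\oint\frac{Y^2}{q}\ \in\ (0,1).
\end{equation}
Taking $g=bY'$ with $Y'\in\CH_n$ shows that $\alpha$ is an eigenvalue of the quadratic form in the numerator relative to that in the denominator. So a given degree $n$ is resonant for only finitely many $\alpha$.

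Moreover these values tend to zero as $n\to\infty$. If $F$ is smooth away from the origin and homogeneous of degree $-2$, the divergence theorem in a spherical shell gives $\oint\Bd\cdot\nabla F=0$. Apply this to $F=v^0Y^2|\Bk|^{-2n-1}$, with $Y$ extended as a homogeneous polynomial. The term $2\oint Yv^0\,\Bd\cdot\nabla Y$ vanishes because $v^0\,\Bd\cdot\nabla Y\in\CG_n$, and what remains is
\begin{equation}\label{4.13}
(2n+1)\oint\frac{(\Bd\cdot\omega)^2Y^2}{q}=\oint Y^2\,\Bd\cdot\nabla v^0 .
\end{equation}
With \eqref{4.12} this gives $\alpha\leq C/n$, where $C$ depends only on $q$ and $\Bd$.

To summarize, each $\phi$ has only finitely many resonant degrees, and it has none unless $0<\tan\phi<1$. The values of $\phi$ that do have a resonant degree can accumulate only at $\phi=0$.

\section{Two exact identities}

Given an ellipsoid $E$, let $\Sigma(E)$ be the set of angles $\phi$, modulo $\pi$, with the following property. There are angles $\phi_j\to\phi$ and inclusions $\Omega_j$, none of them an ellipsoid, such that $\Omega_j$ satisfies \eqref{3.3} with the angle $\phi_j$ and is $\rho_j$-close to $E$, where $\rho_j\to0$. A diagonal argument shows that $\Sigma(E)$ is closed.

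To prove (B) it suffices to show that $\Sigma(E)$ is finite and that $0<\tan\phi<1$ on it. Since the angles form a compact set, to prove (A) it suffices to show that $\Sigma(E)$ is empty when $E$ is a ball, or a spheroid whose axis is the $x_3$-axis.

So take such a sequence, and write $E=\BA B$. The moments of $\Omega_j$ converge to those of $E$. Hence $\Omega_j$ is the image, under an affine map converging to $\BA$, of a set $D_j$ which has the volume of $B$, has its centroid at the origin, and has a multiple of the identity as its matrix of second moments. After redefining $\rho_j\to0$, the set $D_j$ is $\rho_j$-close to $B$. The corresponding symbols $v^i_j$ in \eqref{3.5} converge to the symbols $v^i$ determined by $\BA$ and $\phi$. Put
\begin{equation}\label{5.1}
\eta_j=\chi_{D_j}-\chi_B,\qquad
\epsilon_j^2=\int\eta_j\,(r-1)\,d\Bx=\int|\eta_j|\,|r-1|\,d\Bx .
\end{equation}
Then $\epsilon_j\to0$, and $\epsilon_j>0$ because $\Omega_j$ is not an ellipsoid. The function $\eta_j$ vanishes for $|r-1|>\rho_j$, and it is orthogonal to the harmonic polynomials of degree at most two. We may assume that $\rho_j<\rho_0<1/4$.

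In the rest of this section we drop the index $j$, and let $V$ be any one of the four operators $V^i_j$. Since $V\chi_D$ is affine in $D$, there is an affine function $\ell$ such that
\begin{equation}\label{5.2}
V\chi_D=U_1+\ell\quad\text{in }D,\qquad\text{and so}\qquad V\eta=\ell\quad\text{in }D\cap B .
\end{equation}

Let $a$ be any polynomial. For $0<s<1/2$, integrate the second equation in \eqref{5.2} against $a(\Bx/s)$ over the ball $sB$. By \eqref{3.4} and scaling,
\begin{equation}\label{5.3}
-s\int\eta(\Bx)\,\Xi_a(\Bx/s)\,d\Bx=s^3\int_Ba(\Bx)\,\ell(s\Bx)\,d\Bx .
\end{equation}
Both sides are real analytic in $s$ on an open interval containing $(0,1]$. So we may set $s=1$, which gives the first identity,
\begin{equation}\label{5.4}
\int\eta\,\Xi_a\,d\Bx=-\int_Ba\,\ell\,d\Bx .
\end{equation}

Now integrate the first equation in \eqref{5.2} against $a$ over all of $D$. Write $\chi_D=\chi_B+\eta$, and use \eqref{3.4} and \eqref{4.2}. This gives
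\begin{equation}\label{5.5}
\int_{r>1}\eta\,(aJ_1-J_a)\,d\Bx-\int\eta\,U_a\,d\Bx+\int\eta\,a\,V\eta\,d\Bx
=\int_Ba\,\ell\,d\Bx+\int\eta\,a\,\ell\,d\Bx .
\end{equation}
Adding \eqref{5.4} removes the terms of first order. Symmetrizing the quadratic term with the help of the oddness of $\Gamma$, we arrive at the second identity,
\begin{equation}\label{5.6}
\begin{split}
\int\eta\,J_a\,d\Bx&+\int_{r>1}\eta\,(aJ_1-J_a)\,d\Bx-\int\eta\,a\,\ell\,d\Bx\\
&+\frac12\iint[a(\Bx)-a(\By)]\,\Gamma(\Bx-\By)\,\eta(\Bx)\eta(\By)\,d\Bx\,d\By=0 .
\end{split}
\end{equation}

\section{Passing to the limit near an arbitrary ellipsoid}

Define functions on the unit sphere by
\begin{equation}\label{6.1}
\delta_j(\theta)=\frac1{\epsilon_j}\int\eta_j(r\theta)\,r^2dr,\qquad
m_j(\theta)=\frac1{\epsilon_j^2}\int\eta_j(r\theta)(r-1)\,r^2dr,
\end{equation}
and let $\delta_j^\sharp$ be defined like $\delta_j$ but with $|\eta_j|$ in place of $\eta_j$. Then $m_j\geq0$ and $\oint m_j=1$. The integral of $|r-1|$ over a set of length $L$ is at least $L^2/4$, and therefore $(\delta_j^\sharp)^2\leq Cm_j$. So $\delta_j^\sharp$ and $\delta_j$ are bounded in $L^2$.

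After passing to a subsequence, $\delta_j$ converges weakly in $L^2$ to a function $\delta$, and $m_j\,dS$ converges weakly to a probability measure $m$. For a function $F$ that is smooth near the sphere, Taylor's formula gives
\begin{equation}\label{6.2}
\int\eta_jF\,d\Bx=\epsilon_j\oint\delta_jF+\epsilon_j^2\oint m_j\,\partial_rF+O(\rho_j\epsilon_j^2),
\end{equation}
where the constant depends only on a bound for the second derivatives of $F$. Taking $F$ to be a harmonic polynomial of degree at most two shows that $\delta_{[n]}=0$ for $n\leq2$.

We begin with the first identity. Fix $n\geq3$ and $g=\sum v^ia_i\in\CG_n$, and let $g_j=\sum v_j^ia_i$, which converges uniformly to $g$. Extend each $a_i$ from the sphere to the ball as the orthogonal polynomial of section 4. This is orthogonal to affine functions, so the right side of \eqref{5.4} vanishes. Sum \eqref{5.4} over $i$, divide by $\epsilon_j^2$, and use \eqref{6.2} and \eqref{4.10}. We obtain
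\begin{equation}\label{6.3}
\oint G_j\,g_j=\oint m_j\,(g_j)_{[>n]}+o(1),\qquad
G_j=\frac{\epsilon_j^{-1}(\delta_j)_{[n]}-(n+1)(m_j)_{[n]}}{2n+1}\in\CH_n .
\end{equation}
The right side of the first equation is bounded. Multiplying by $\epsilon_j$ and letting $j\to\infty$ we deduce that
\begin{equation}\label{6.4}
\delta_{[n]}\in\CK_n\qquad\text{for all }n\geq3 .
\end{equation}
As only finitely many degrees are resonant, $\delta$ is a polynomial.

When $n$ is not resonant we get more. In that case there are elements $g$ of $\CG_n$ whose components $g_{[n]}$ form a basis of $\CH_n$. The corresponding $(g_j)_{[n]}$ converge to this basis, so \eqref{6.3} shows that $G_j$ is bounded. If $G\in\CH_n$ is a limit point, then
\begin{equation}\label{6.5}
\oint G\,g=\int g_{[>n]}\,dm\qquad\text{for all }g\in\CG_n\qquad(n\geq3\text{ not resonant}).
\end{equation}

We turn to the second identity. Fix $i$ and omit it from the notation, and let $T=V(\delta\,dS)$. On the ball $r\leq1/2$ the affine functions $\ell_j/\epsilon_j=V_j\eta_j/\epsilon_j$ converge to $T$. So they converge to an affine function $\ell_*$, and by analyticity $T=\ell_*$ throughout $B$.

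Divide \eqref{5.6} by $\epsilon_j^2$. By \eqref{4.6} and \eqref{6.2} the first term tends to $-\int av\,dm$. The second tends to zero, because \eqref{4.6} implies $aJ_1-J_a=O((r-1)^2)$. The third tends to $-\oint a\ell_*\delta$.

In the fourth term put $\Bx=r\theta$ and $\By=r'\theta'$. The kernel is bounded by $C/|\theta-\theta'|$. So by Schur's test the region $|\theta-\theta'|<\sigma$ contributes at most $C\sigma\oint(\delta_j^\sharp)^2$, which is $O(\sigma)$ uniformly in $j$. Once this region is removed by a continuous cutoff, the kernel converges uniformly to a continuous function of $(\theta,\theta')$, and weak convergence applies. Letting $\sigma\to0$ we find that the fourth term tends to
\begin{equation}\label{6.6}
\Phi=\frac12\oint\!\!\oint[a(\theta)-a(\theta')]\,\Gamma(\theta-\theta')\,\delta(\theta)\delta(\theta')\,d\theta\,d\theta' .
\end{equation}

To evaluate $\Phi$, replace $\Gamma(\theta-\theta')$ by $\Gamma(s\theta-\theta')$ and let $s$ increase to 1. This is justified by dominated convergence, since $|s\theta-\theta'|^2\geq s|\theta-\theta'|^2$. As $\Gamma(s\theta-\theta')=-s^{-2}\Gamma(\theta'/s-\theta)$, the jump relation \eqref{4.7} gives
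\begin{equation}\label{6.7}
\Phi=\lim_{s\uparrow1}\frac12\oint a\,\delta\,\big[T(s\theta)+s^{-2}T(\theta/s)\big]\,d\theta
=\oint a\,\ell_*\,\delta+\frac12\oint a\,v\,\delta^2 .
\end{equation}
The terms involving $\ell_*$ cancel. Since $a$ is an arbitrary polynomial, we conclude that
\begin{equation}\label{6.8}
v^i\,\big(m-\tfrac12\delta^2\,dS\big)=0,\qquad i=0,1,2,3 .
\end{equation}
This resembles the localization principle for the H-measures of Tartar \cite{Tar}: whatever is lost in the weak limit must lie where all the symbols vanish.

We can now show that $\sin\phi\ne0$. If $\sin\phi=0$ then no degree is resonant, so $\delta=0$. Then \eqref{6.8} gives $\int g\,dm=0$ for every $g\in\CG_4$. Let $G$ be as in \eqref{6.5} with $n=4$, and set
\begin{equation}\label{6.9}
F=G+m_{[0]}+m_{[2]}+m_{[4]} .
\end{equation}
The elements of $\CG_4$ are even, so \eqref{6.5} says that $\oint Fg=\int g\,dm=0$ for all of them. But on the sphere $F$ is a homogeneous polynomial of degree four, so we may take $g=bF=\pm(\Bd\cdot\omega)^2F/q^2$. This forces $F=0$, which is impossible because $\oint F=1$.

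Since $\sin\phi\ne0$, the function $b$ is non-zero wherever $v^0$ vanishes. So the four symbols have no common zero on the sphere, and \eqref{6.8} becomes
\begin{equation}\label{6.10}
m=\tfrac12\delta^2\,dS .
\end{equation}
In particular $\delta\ne0$, and by \eqref{6.4} some degree is resonant.

Thus every $\phi\in\Sigma(E)$ has a resonant degree. By section 4, it follows that $0<\tan\phi<1$ on $\Sigma(E)$, and that the only possible accumulation point of $\Sigma(E)$ is $\phi=0$. But $\Sigma(E)$ is closed and does not contain 0. So it is finite, and this establishes (B).

\section{The second order obstruction for balls and spheroids}

Now let $E$ have semi-axes $1,1,t^{-1/2}$ with $t>0$, the last being along the $x_3$-axis. (The overall scale is irrelevant, and $t=1$ gives the ball.) We take $\BA$ to be diagonal. On the unit sphere, with $z=\omega_3$ and $\zeta=\omega_1+i\omega_2$,
\begin{equation}\label{7.1}
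q=1+(t-1)z^2,\qquad \Bd\cdot\omega=\sqrt t\,z .
\end{equation}
We will use the fact that a polynomial of degree at most $n-1$, with the parity of $n-1$, agrees on the sphere with a homogeneous polynomial of degree $n-1$.

Let us find the resonances. The space $\CK_n$ is invariant under rotations about the axis. So after complexification it is spanned by those harmonics $Y=\zeta^kf(z)$, $0\leq k\leq n$, and their conjugates, that it contains. Here $f$ is a real polynomial with the degree and parity of $n-k$. Suppose that such a $Y$ with $k<n$ lies in $\CK_n$. We can write
\begin{equation}\label{7.2}
\overline Y=f(0)\,q\,\overline\zeta^{\,k}+z\,a,
\end{equation}
where $a$ has degree at most $n-1$ and the parity of $n-1$. (If $n-k$ is odd then $f(0)=0$, and otherwise $n-k\geq2$.) Now $Y$ is orthogonal to polynomials of degree $k$, and $za/q\in\CG_n$. Therefore $\oint|Y|^2/q=0$, which is impossible.

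So every element of $\CK_n$ has the form ${\rm Re}\,(\kappa\zeta^n)$ for some complex constant $\kappa$. By \eqref{4.12}, if $\kappa\ne0$ then $\alpha$ must equal
\begin{equation}\label{7.3}
\alpha_n(t)=\int_{-1}^1\frac{tz^2}{q}\,\frac{(1-z^2)^n}{q}\,dz\bigg/\int_{-1}^1\frac{(1-z^2)^n}{q}\,dz .
\end{equation}
This is a weighted average of $tz^2/q$, a strictly increasing function of $z^2$. Raising $n$ by one multiplies the weight by a strictly decreasing function of $z^2$. Hence $\alpha_n(t)$ is strictly decreasing in $n$, and for a given $\phi$ at most one degree is resonant.

Conversely, $n$ is resonant when $\alpha=\alpha_n(t)$. Indeed a polynomial of degree $n-1$ has no component of angular frequency $n$ about the axis, while that component of a homogeneous polynomial of degree $n$ is a multiple of $\zeta^n$. We have $\alpha_n(1)=1/(2n+3)$, in agreement with section 2. Also $\alpha_n(t)\to0$ as $t\to0$, and the substitution $z=s/\sqrt t$ shows that $\alpha_n(t)\to1/2$ as $t\to\infty$. So for every $\alpha\in(0,1/2)$ and every $n\geq3$ there is a spheroid for which $n$ is resonant, as stated in the introduction.

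Suppose now that $\phi\in\Sigma(E)$. By section 6 we have $\cos\phi\ne0$, and there is a single resonant degree $l\geq3$, with
\begin{equation}\label{7.4}
\delta={\rm Re}\,(\kappa\zeta^l),\qquad\kappa\ne0,\qquad m=\tfrac12\delta^2\,dS .
\end{equation}
The average of $\delta^2$ about the axis is $|\kappa|^2(1-z^2)^l/2$, a polynomial of degree exactly $2l$. Consequently
\begin{equation}\label{7.5}
\int P_{2l}(z)\,dm\ne0,\qquad\int P_k(z)\,dm=0\quad\text{for }k>2l .
\end{equation}

Take $n=2l-2$. Because $l\geq3$ we have $n>l$, so $n$ is not resonant and \eqref{6.5} applies. Define
\begin{equation}\label{7.6}
I_k(t)=\int_{-1}^1\frac{P_nP_k}{q}\,dz,\qquad
\gamma=-\frac{tI_n'(t)}{I_n(t)},\qquad
g=\Big(\frac{tz^2}{q}-\gamma\Big)\frac{P_n(z)}{q}.
\end{equation}
Then $g=bP_n/\cos\phi+(\alpha-\gamma)P_n/q$. Here $bP_n\in\CG_n$. Also $P_n/q-P_n(0)\in\CG_n$, since $P_n-P_n(0)q$ is $z$ times an odd polynomial of degree at most $n-1$. Thus $g$ differs from an element of $\CG_n$ by a constant, and constants affect neither side of \eqref{6.5}.

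Since $tz^2/q^2=-t\,\partial_t(1/q)$, we have
\begin{equation}\label{7.7}
\int_{-1}^1g\,P_k\,dz=-tI_k'-\gamma I_k=-t\,I_n\,(I_k/I_n)' .
\end{equation}
This vanishes for $k=n$. So $g_{[n]}=0$, and the left side of \eqref{6.5} is zero. As $g$ is even, \eqref{7.5} shows that the only component of $g$ which contributes to the right side is that of degree $n+2=2l$. Therefore \eqref{6.5} requires that
\begin{equation}\label{7.8}
(I_{n+2}/I_n)'(t)=0 .
\end{equation}

It remains to check that \eqref{7.8} never holds. At $t=1$ we have $I_{n+2}=0$ and $I_{n+2}'=-\int z^2P_nP_{n+2}\,dz\ne0$, so it fails there.

For $t\ne1$ let $y=(1-t)^{-1/2}$, chosen in $(1,\infty)$ if $t<1$ and on the positive imaginary axis if $t>1$. Then
\[
\frac1q=\frac y2\Big[\frac1{y-z}+\frac1{y+z}\Big].
\]
The Legendre functions of the second kind are given by Neumann's formula $Q_k(y)=\frac12\int_{-1}^1P_k(z)\,dz/(y-z)$ \cite{WW}. The quotient $[P_n(y)-P_n(z)]/(y-z)$ is a polynomial in $z$ of degree less than $n$, and so
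\begin{equation}\label{7.9}
I_k=2y\,P_n(y)\,Q_k(y)\qquad\text{for even }k\geq n .
\end{equation}
Thus $I_{n+2}/I_n=Q_{n+2}(y)/Q_n(y)$. Since $I_n>0$, \eqref{7.9} also shows that $Q_n$ has no zero on either of the two rays. The same formula with $n+2$ in place of $n$ shows that $Q_{n+2}$ has none. Both functions are real on the first ray and purely imaginary on the second. So on each ray $Q_nQ_{n+2}$ is real and of one sign.

Legendre's equation gives
\begin{equation}\label{7.10}
\frac{d}{dy}\Big[(y^2-1)\big(Q_nQ_{n+2}'-Q_n'Q_{n+2}\big)\Big]=(4n+6)\,Q_nQ_{n+2},
\end{equation}
and the bracket tends to zero at infinity, because $Q_k=O(y^{-k-1})$. Integrating along the ray from $y$ to infinity, we see that the bracket is not zero at $y$. Hence $Q_{n+2}/Q_n$ has a non-zero derivative. As $dy/dt\ne0$, \eqref{7.8} fails for $t\ne1$ too.

This contradiction shows that $\Sigma(E)$ is empty, and establishes (A).

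\section{Inhomogeneities, and what remains open}

The results carry over to the other common formulation of the conjecture. Let $\Omega$ be filled with a material of constant, possibly anisotropic, elasticity tensor ${\bf C}_1$. Let it be surrounded by the isotropic medium, with tensor ${\bf C}_0$, and let a uniform strain be applied at infinity. If the strain in $\Omega$ takes a uniform value ${\bf e}$, then the disturbance of the displacement solves \eqref{1.1} with $\BS=({\bf C}_0-{\bf C}_1){\bf e}$. This matrix is non-zero unless there is no disturbance at all. So an inhomogeneity that is $\rho$-close to a ball, and has a uniform strain under a single loading which it disturbs, is an ellipsoid. The constant $\rho$ is the one in (A), and depends on neither the materials nor the loading.

Two questions are left unanswered. The first is whether the finite exceptional set in (B) is empty for every ellipsoid. By section 6 it would suffice to show that no non-zero $\delta\in\bigoplus_{n\geq3}\CK_n$ has a square satisfying \eqref{6.5}. The second is whether there are solutions of \eqref{1.3} far from every ellipsoid, and on this the present method gives no information.

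\end{document}
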